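\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lv}[1]{\vec{\lambda}_{#1}^{v*}}
\newcommand{\led}[1]{\vec{\lambda}_{#1}^{e*}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
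\DeclareMathOperator{\Ball}{Ball}

\title{Tight Cheeger Inequalities for Directed Graphs\\ Without Dimension Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the Cheeger inequalities for the reweighted eigenvalues of directed graphs. This settles the main open problem of Lau, Tung and Wang~\cite{LTW23}.

Our first result concerns directed vertex expansion. If $\Delta_0$ is the smaller of the maximum indegree and the maximum outdegree, then
\[
\lv2 \lesssim \vec\psi(G) \lesssim \sqrt{\lv2\cdot\log\Delta_0}.
\]
Our second result is that directed edge conductance obeys Cheeger's inequality in its classical form,
\[
\led2 \lesssim \vec\phi(G) \lesssim \sqrt{\led2}.
\]
The previous upper bounds had the factors $\log(\Delta/\vec\psi)$ and $\log(1/\vec\phi)$ under the square root, where $\Delta$ is the maximum total degree.

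We extend both results to higher eigenvalues, proving $\vec\psi\lesssim(k+\sqrt{\log\Delta_0})\,\lv2/(\lv k)^{1/2}$ and $\vec\phi\lesssim k\,\led2/(\led k)^{1/2}$. These bounds are tight for every $k$, and the first is new even for undirected graphs. We also obtain the corresponding bound for hypergraphs, and a higher-order Cheeger inequality for directed graphs.
\end{abstract}

\section{Introduction}

For an undirected graph $G$, Cheeger's inequality~\cite{Che70,AM85,Alo86} says that
\begin{equation}\label{e:Cheeger}
\lambda_2/2\le\phi(G)\le\sqrt{2\lambda_2},
\end{equation}
where $\phi(G)$ is the edge conductance and $\lambda_2$ is the spectral gap of the normalized Laplacian. No other parameter of the graph appears in it.

Reweighted eigenvalues carry this connection over to other notions of expansion. Boyd, Diaconis and Xiao~\cite{BDX04} considered the largest spectral gap $\lambda_2^*$ that can be achieved by reweighting the edges of an undirected graph subject to prescribed degrees. It was shown in~\cite{OZ22,KLT22,JPV22} that the vertex expansion satisfies $\lambda_2^*\lesssim\psi(G)\lesssim\sqrt{\lambda_2^*\log\Delta}$, where $\Delta$ is the maximum degree. Lau, Tung and Wang~\cite{LTW23} treated directed graphs by optimizing over Eulerian reweightings, and proved
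\begin{equation}\label{e:LTW}
\vec\psi(G)\lesssim\sqrt{\lv2(G)\cdot\log\frac{\Delta}{\vec\psi(G)}}
\qquad\text{and}\qquad
\vec\phi(G)\lesssim\sqrt{\led2(G)\cdot\log\frac1{\vec\phi(G)}}.
\end{equation}
The terms $\log(1/\vec\psi)$ and $\log(1/\vec\phi)$ have no undirected counterpart. They come from the asymmetric ratio $\alpha(G)$, the largest ratio between the weights crossing a cut in its two directions. Lau, Tung and Wang asked whether these terms can be removed, and leaned towards a negative answer for edge conductance~\cite[Section~6]{LTW23}.

\subsection{Our Results}

We remove both terms. We then strengthen the resulting inequalities using higher reweighted eigenvalues, again with the best possible dependence on the parameters.

\subsubsection{Cheeger Inequality for Directed Vertex Expansion}

A nonnegative matrix $A\in\R^{V\times V}$ is \emph{Eulerian} if $\sum_uA(u,v)=\sum_uA(v,u)$ for every $v$. Its Laplacian is $L_A:=D_A-\frac12(A+A^T)$, where $D_A$ is the diagonal matrix of row sums. An \emph{Eulerian reweighting} of a directed graph is an Eulerian matrix supported on its edges. We write $\lambda_k(\cdot)$ for the $k$-th smallest eigenvalue.

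\begin{definition}[Directed Vertex Expansion and Its Reweighted Eigenvalues~\cite{LTW23}]
Let $G=(V,E)$ be a directed graph with a loop at every vertex. Let $\pi:V\to\R_{>0}$ and $\Pi:=\diag(\pi)$. Let $\partial^+(S)$ be the set of vertices outside $S$ with an in-neighbor in $S$. Define
\[
\vec\psi(G):=\min_{\emptyset\ne S\subsetneq V}\frac{\pi(\partial^+(S))}{\min\{\pi(S),\pi(\overline S)\}}
\quad\text{and}\quad
\lv k(G):=\max_A\lambda_k\big(\Pi^{-1/2}L_A\Pi^{-1/2}\big),
\]
where $A$ ranges over the Eulerian reweightings with $D_A=\Pi$.
\end{definition}

Let $\Delta^-$ and $\Delta^+$ be the maximum indegree and outdegree, counting loops, and let $\Delta_0:=\min\{\Delta^-,\Delta^+\}$.

\begin{theorem}[Tight Cheeger Inequality for Directed Vertex Expansion]\label{thm:vertex}
Every vertex-weighted directed graph satisfies
\[
\tfrac12\lv2(G)\le\vec\psi(G)\lesssim\sqrt{\lv2(G)\cdot\log\Delta_0}.
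\]
\end{theorem}

The remaining logarithm is already necessary for undirected graphs~\cite{KLT22}.

\medskip
{\bf The Fastest Mixing Time Problem}: Suppose $\pi$ is a probability distribution. Let $\tau^*(G)$ be the least total variation mixing time of a Markov chain, reversible or not, that moves along the edges of $G$ and has stationary distribution $\pi$. The next bound replaces $\log(\Delta/\vec\psi)$ in~\cite[Theorem~1.5]{LTW23} by $\log\Delta_0$. It matches the bound for reversible chains in~\cite{KLT22}.

\begin{theorem}[Fastest Mixing Time]\label{thm:mixing}
If $G$ is strongly connected and $\pi_{\min}:=\min_v\pi(v)$, then
\[
\tau^*(G)\lesssim\frac{\log\Delta_0}{\vec\psi(G)^2}\cdot\log\frac1{\pi_{\min}}.
\]
\end{theorem}

\subsubsection{Cheeger Inequality for Directed Edge Conductance}

\begin{definition}[Directed Edge Conductance and Its Reweighted Eigenvalues~\cite{Yos16,LTW23}]
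Let $G=(V,E)$ be a directed graph with weights $w:E\to\R_{\ge0}$ and positive total degrees $d_w(v):=\sum_u(w(uv)+w(vu))$. Let $D:=\diag(d_w)$ and $\vol_w(S):=\sum_{v\in S}d_w(v)$. Let $\delta^+(S)$ be the set of edges leaving $S$. Define
\[
\vec\phi(G):=\min_{\emptyset\ne S\subsetneq V}\frac{w(\delta^+(S))}{\min\{\vol_w(S),\vol_w(\overline S)\}}
\quad\text{and}\quad
\led k(G):=\max_A\lambda_k\big(D^{-1/2}L_AD^{-1/2}\big),
\]
where $A$ ranges over the Eulerian reweightings with $A(u,v)\le w(uv)$ for all $uv\in E$.
\end{definition}

\begin{theorem}[Tight Cheeger Inequality for Directed Edge Conductance]\label{thm:edge}
Every edge-weighted directed graph satisfies
\[
\tfrac12\led2(G)\le\vec\phi(G)\le20\sqrt{\led2(G)}.
\]
\end{theorem}

Thus~\eqref{e:Cheeger} holds for all directed graphs, with only a change of constant. The proof gives a randomized polynomial time algorithm that finds a cut of directed conductance $O(\vec\phi(G)^{1/2})$.

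\subsubsection{Generalizations of Cheeger Inequality for Directed Graphs}

A higher-order Cheeger inequality should describe when $\led k(G)$ is small. Asking for $k$ disjoint sets of small directed conductance does not work, and finding the right condition was left open in~\cite[Section~4.1]{LTW23}. We propose to ask for $k$ disjoint sets, each lying between two nested sparse cuts.

\begin{definition}[Layer Conductance]\label{def:layer}
For nonempty $S\subseteq V$, let
\[
\vec\theta(S):=\min_{R\subseteq\overline S}\frac{w(\delta^+(R))+w(\delta^+(R\cup S))}{\vol_w(S)}.
\]
Let $\vec\theta_k(G)$ be the minimum of $\max_i\vec\theta(S_i)$ over disjoint nonempty sets $S_1,\dots,S_k$.
\end{definition}

A strongly connected component $S$ has $\vec\theta(S)=0$: let $R$ consist of the other vertices reachable from $S$. We will see that $\vec\theta_2(G)=\vec\phi(G)$, and that $\vec\theta(S)=w(\delta^+(S))/\vol_w(S)$ in Eulerian graphs.

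\begin{theorem}[Higher-Order Cheeger Inequality for Directed Graphs]\label{thm:higher}
For $2\le k\le|V|$,
\[
\tfrac12\led k(G)\le\vec\theta_k(G)\lesssim k^2(\log k)^{3/2}\sqrt{\led k(G)}.
\]
\end{theorem}

We do not claim that this power of $k$ is optimal, but a factor of $\sqrt k$ is necessary (Example~\ref{ex:bottleneck}).

The improved Cheeger inequality of~\cite{KLLOT13} bounds undirected conductance by $O(k\lambda_2/\sqrt{\lambda_k})$. Its directed versions in~\cite[Theorems~4.5 and~4.6]{LTW23} have $k^{3/2}\log(\Delta/\vec\psi)$ and $k^{3/2}\log(1/\vec\phi)$ in place of $k$. We find the correct factors.

\begin{theorem}[Tight Improved Cheeger Inequalities]\label{thm:improved}
For $2\le k\le|V|$, whenever the denominators are nonzero,
\[
\vec\psi(G)\lesssim\big(k+\sqrt{\log\Delta_0}\big)\cdot\frac{\lv2(G)}{\sqrt{\lv k(G)}}
\qquad\text{and}\qquad
\vec\phi(G)\lesssim k\cdot\frac{\led2(G)}{\sqrt{\led k(G)}}.
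\]
If $\lv k(G)\ge2\lv2(G)$, the term $\sqrt{\log\Delta_0}$ can be omitted.
\end{theorem}

The case $k=2$ gives back the upper bounds of Theorems~\ref{thm:vertex} and~\ref{thm:edge}, up to constants. Section~\ref{sec:tight} shows that both factors are tight for every $k$.

\subsubsection{Cheeger Inequalities for Hypergraph Edge Conductance}

Our proofs work for directed hypergraphs. For an undirected hypergraph $H$ with conductance $\phi(H)$ and reweighted eigenvalues $\gamma_k^*(H)$ (see Section~\ref{sec:hyper}), they improve the factor $k^{3/2}\log r$ of~\cite[Theorem~5.2]{LTW23}.

\begin{theorem}[Improved Cheeger Inequality for Hypergraphs]\label{thm:hyper}
If all hyperedges have size at most $r$ and $\gamma_k^*(H)>0$, then $\phi(H)\lesssim(k+\sqrt{\log r})\cdot\gamma_2^*(H)/\sqrt{\gamma_k^*(H)}$.
\end{theorem}

\subsection{Techniques}

The proof of~\eqref{e:LTW} starts from an optimal embedding $f:V\to\R^n$ and has three steps. It projects $f$ to a one-dimensional solution of the same program. It converts that solution to an $\ell_1$ solution by squaring and Cauchy--Schwarz. It then rounds the $\ell_1$ solution. The logarithm is lost in the first step, and that step cannot be improved~\cite[Remark~3.12]{LTW23}. The difficulty is that the reweighting is chosen after the projection, so it can concentrate on the edges that the projection stretches most.

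We also project, but we never bound the quadratic objective of the projection. Write the projected length of an edge as its original length times its stretch. In the Cauchy--Schwarz step, we put the original length in the first factor and move the stretch to the second. The first factor is then small for \emph{every} reweighting, by the choice of $f$. The second factor does not need to be small, so there we can replace the reweighting by the capacities. The capacities are not random, and a fourth moment estimate finishes the proof. The Eulerian condition lets us charge every edge to its head alone, or to its tail alone, which gives $\Delta_0$ in place of $\Delta$.

Theorem~\ref{thm:improved} needs another idea, since the step function argument of~\cite{KLLOT13} is one-dimensional. Using a Gaussian kernel, we show that a large $k$-th eigenvalue forces most of the embedding into small heavy balls. A choice of scale then produces $O(k)$ disjointly supported Lipschitz functions whose norms add up to a constant. Their squared norms may add up to much less. This loss is recovered because the functions share a single budget of $O(k)$ steps.

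\subsection{Related Work}

{\bf Reweighted Eigenvalues}: To our knowledge, \eqref{e:LTW} and its refinements in terms of $\alpha(G)$ were the best bounds known. Tung's thesis~\cite{Tun25} gives an account of the theory. In~\cite{LTW24}, Lau, Tung and Wang find a cut of conductance $O((\vec\phi\log(1/\vec\phi))^{1/2})$ in almost linear time. Our guarantee is stronger, but we claim only polynomial time. Our semidefinite programs and threshold rounding are those of~\cite{LTW23}, and we reprove what we need. Gaussian projection was used for vertex expansion in~\cite{LRV13,KLT22}. The improved Cheeger inequality for undirected vertex expansion in~\cite{KLT22} passes through a one-dimensional solution, which multiplies its dependence on $k$ by $\log\Delta$.

{\bf Nonlinear Laplacians}: Yoshida~\cite{Yos16} proved a Cheeger inequality with no logarithm for an eigenvalue of a nonlinear operator. That eigenvalue is not known to be efficiently computable, and its relaxation in~\cite{Yos19} loses a factor of $\log|V|$. The theory for hypergraphs is developed in~\cite{CLTZ18}.

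{\bf Semidefinite Programs with Triangle Inequalities}: The algorithm of~\cite{ACMM05} approximates directed sparsest cut within $O(\sqrt{\log|V|})$. As for undirected graphs, this is incomparable with a Cheeger-type guarantee. The latter is better when $\vec\phi(G)\gg1/\log|V|$.

{\bf Higher-Order Inequalities}: For undirected graphs these are due to~\cite{LOT12,LRTV12}, and Li~\cite{Li26} recently obtained the sharp factor $\sqrt{\log k}$. Ruotolo and Vadhan~\cite{RV25} prove versions for the singular values of Eulerian graphs, which concern a different notion of conductance.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$. Let $n:=|V|\ge2$ and $a_+:=\max\{a,0\}$.

\subsubsection*{Functions on Vertices}

Let $\mu$ be a positive probability distribution on $V$. For $x:V\to\R$, define
\[
\norm x_\mu^2:=\sum_v\mu(v)x(v)^2
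\quad\text{and}\quad
\dev(x):=\min_{c\in\R}\sum_v\mu(v)|x(v)-c|.
\]
Any $\mu$-median of $x$ attains the minimum. The function $\dev$ is a seminorm, and
\begin{equation}\label{e:dev}
\dev(x)=\int_\R\min\{\mu(x>s),\mu(x\le s)\}\,ds.
\end{equation}

\subsubsection*{Spectral Graph Theory}

For an Eulerian matrix $A$ and a scalar or vector valued function $f$ on $V$, let
\[
\cL_A:=\diag(\mu)^{-1/2}L_A\diag(\mu)^{-1/2}
\quad\text{and}\quad
\cE_A(f):=\frac12\sum_{u,v}A(u,v)\norm{f(u)-f(v)}^2.
\]
The eigenvalues of $\cL_A$ are those of the quadratic form $\cE_A$ with respect to $\norm\cdot_\mu^2$. If $h_1,\dots,h_k$ are nonzero and disjointly supported, then
\begin{equation}\label{e:disjoint}
\lambda_k(\cL_A)\le2\max_i\cE_A(h_i)/\norm{h_i}_\mu^2.
\end{equation}
Indeed, for any $u,v$ at most two indices have $h_i(u)\ne h_i(v)$. Hence $\cE_A(\sum_ia_ih_i)\le2\sum_ia_i^2\cE_A(h_i)$, and the Courant--Fischer theorem applies.

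\subsubsection*{Gaussian Variables}

For a random variable $X$, write $\norm X_{L^p}:=(\E|X|^p)^{1/p}$. Let $\kappa_1:=\sqrt3$ and $\kappa_t:=2\lceil\log_2t\rceil+2$ for $t\ge2$. Any collection of at most $t$ standard Gaussians $N_i$, however correlated, satisfies
\begin{equation}\label{e:gauss}
\norm{\max_iN_i^2}_{L^2}\le\kappa_t.
\end{equation}
For $t=1$ this is $\E N^4=3$. For $t\ge2$, take $p=\lceil\log_2t\rceil+1$ and use $\E N^{2p}=(2p-1)!!\le p^p$ to get $\norm{\max_iN_i^2}_{L^p}\le t^{1/p}p\le2p$.

\section{Cheeger Inequalities for Directed Graphs}\label{sec:main}

We first put Theorems~\ref{thm:vertex} and~\ref{thm:edge} in a common form and prove the easy directions. Section~\ref{sec:sdp} provides the embeddings, and Section~\ref{sec:round} rounds them. Mixing times and tight examples come last.

\subsection{Common Formulation and Easy Directions}

We use reweightings of directed hypergraphs, as in~\cite[Section~6.2]{LTW24}.

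\begin{definition}[Networks]\label{def:network}
A network consists of vertex weights $\mu:V\to\R_{>0}$ and finitely many hyperedges $e$. Each has a nonempty tail $T_e\subseteq V$, a nonempty head $H_e\subseteq V$ and a capacity $w(e)\ge0$. We require
\[
\sum_{e:v\in H_e}w(e)\le\mu(v)\qquad\text{for all }v\in V.
\]
Let $t:=\max_e|T_e|$. Let $\cut(S)$ be the total capacity of the hyperedges with $T_e\cap S\ne\emptyset$ and $H_e\not\subseteq S$. Let $\cF$ be the set of Eulerian matrices $A=\sum_eA_e$, where $A_e\ge0$ is supported on $T_e\times H_e$ and its entries sum to at most $w(e)$. Define
\[
\Phi:=\min_{\emptyset\ne S\subsetneq V}\frac{\cut(S)}{\min\{\mu(S),\mu(\overline S)\}}
\quad\text{and}\quad
\Lambda_k:=\max_{A\in\cF}\lambda_k(\cL_A).
\]
\end{definition}

Our two problems are special cases.
\begin{itemize}
\item For vertex expansion, take $\mu=\pi$. For each $v$, take a hyperedge of capacity $\pi(v)$ whose head is $\{v\}$ and whose tail is the set of in-neighbors of $v$. Then $\Phi=\vec\psi(G)$ and $t=\Delta^-$. The set $\cF$ consists of the Eulerian reweightings with $D_A\le\Pi$. Adding weight to loops gives $D_A=\Pi$ without changing $L_A$, so $\Lambda_k=\lv k(G)$.
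\item For edge conductance, take $\mu=d_w$ and view each edge $uv$ as a hyperedge with tail $\{u\}$ and head $\{v\}$. Then $\Phi=\vec\phi(G)$, $\Lambda_k=\led k(G)$ and $t=1$.
\end{itemize}

Scaling $\mu$ and $w$ together changes neither $\Phi$ nor $\Lambda_k$, so in all proofs we assume $\mu(V)=1$. For $A\in\cF$, $v\in V$ and $z:V\to\R_{\ge0}$, the definition of $\cF$ gives
\begin{equation}\label{e:capacity}
\sum_uA(u,v)z(u)\le\sum_{e:v\in H_e}w(e)\max_{u\in T_e}z(u).
\end{equation}
In particular, the column sum of $A$ at $v$ is at most $\mu(v)$, and hence so is the row sum. It follows that $\Lambda_k\le2$.

\begin{proposition}[Easy Direction]\label{prop:easy}
For $A\in\cF$ and $S\subseteq V$ we have $\cE_A(\one_S)\le\cut(S)$. Consequently $\Lambda_2\le2\Phi$.
\end{proposition}
\begin{proof}
Since $A$ is Eulerian, $\cE_A(\one_S)=\sum_{u\in S,v\notin S}A(u,v)\le\cut(S)$. The variance of $\one_S$ is $\mu(S)\mu(\overline S)\ge\frac12\min\{\mu(S),\mu(\overline S)\}$. Use $\one_S-\mu(S)$ as a test function.
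\end{proof}

\subsection{Semidefinite Programs}\label{sec:sdp}

As in~\cite{KLT22,LTW23}, duality gives one embedding that is good for all reweightings.

\begin{proposition}[Optimal Embeddings]\label{prop:sdp}
In any network, the following hold.
\begin{enumerate}
\item[(a)] There is $f:V\to\R^n$ with $\sum_v\mu(v)f(v)=0$, $\sum_v\mu(v)\norm{f(v)}^2=1$, and $\cE_A(f)\le\Lambda_2$ for all $A\in\cF$.
\item[(b)] For $2\le k\le n$, there is $f:V\to\R^n$ with $\sum_v\mu(v)f(v)f(v)^T\preceq I$, $\sum_v\mu(v)\norm{f(v)}^2=k$, and $\cE_A(f)\le k\Lambda_k$ for all $A\in\cF$.
\end{enumerate}
\end{proposition}
\begin{proof}
The eigenvalue $\lambda_2(\cL_A)$ is the minimum of $\tr(\cL_AY)$ over $Y\succeq0$ with $\tr Y=1$ and $Y\sqrt\mu=0$. The sum of the $k$ smallest eigenvalues, which is at most $k\Lambda_k$, is the minimum over $0\preceq Y\preceq I$ with $\tr Y=k$. The objective is bilinear in $(A,Y)$, and all domains are compact and convex. By the minimax theorem, in each case a single $Y$ achieves the stated bound for all $A\in\cF$.

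Write $Y$ as the Gram matrix of vectors $\sqrt{\mu(v)}f(v)$. Then $\tr(\cL_AY)=\cE_A(f)$ and $\norm{\sum_v\mu(v)f(v)}^2=\sqrt\mu^{\,T}Y\sqrt\mu$. Also, $\sum_v\mu(v)f(v)f(v)^T$ has the same nonzero eigenvalues as $Y$.
\end{proof}

Whenever an embedding $f$ has been fixed, we write $d(u,v):=\norm{f(u)-f(v)}$.

\subsection{Rounding Algorithms}\label{sec:round}

The $\ell_1$ objective of a function $g:V\to\R$ is
\[
\cV(g):=\max_{A\in\cF}\sum_{u,v}A(u,v)|g(u)-g(v)|.
\]
The hard directions follow from two propositions. The first is the rounding step of~\cite{LTW23}. The second is new.

\begin{proposition}[Threshold Rounding]\label{prop:threshold}
Every $g:V\to\R$ satisfies $\Phi\cdot\dev(g)\le\cV(g)$. For nonconstant $g$, a set whose ratio in the definition of $\Phi$ is at most $\cV(g)/\dev(g)$ can be found in polynomial time.
\end{proposition}

\begin{proposition}[Direct Reduction from $\ell_2^2$ to $\ell_1$]\label{prop:direct}
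Let $f$ be as in Proposition~\ref{prop:sdp}(a), and let $\gamma$ be a standard Gaussian vector in $\R^n$. Put $x(v):=\langle f(v),\gamma\rangle$, let $c$ be the smallest $\mu$-median of $x$, and put $g:=(x-c)|x-c|$. Then
\[
\E\dev(g)\ge1,\qquad\Pr[\dev(g)\ge\tfrac12]\ge\tfrac1{12},\qquad\E\,\cV(g)\le\big(128\sqrt3\,\kappa_t\Lambda_2\big)^{1/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:vertex} and~\ref{thm:edge}]
The lower bounds are Proposition~\ref{prop:easy}. Taking expectations in $\Phi\dev(g)\le\cV(g)$ shows that every network satisfies
\begin{equation}\label{e:network}
\Phi\le\big(128\sqrt3\,\kappa_t\Lambda_2\big)^{1/2}\lesssim\sqrt{\Lambda_2\log(2t)}.
\end{equation}
For $t=1$ the constant is $\sqrt{384}<20$. This proves Theorem~\ref{thm:edge}.

For vertex expansion, \eqref{e:network} holds with $t=\Delta^-$. Reversing all edges of $G$ transposes the matrices in $\cF$, which changes neither $\cE_A$ nor $\cV$. We may therefore apply Proposition~\ref{prop:direct} to the reversed graph and Proposition~\ref{prop:threshold} to $G$. This gives~\eqref{e:network} with $t=\Delta^+$. If $\Delta_0\ge2$, then $\log(2\Delta_0)\lesssim\log\Delta_0$. If $\Delta_0=1$, all edges are loops and $\vec\psi(G)=0$.
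\end{proof}

By Markov's inequality, with probability at least $1/24$ we have both $\dev(g)\ge1/2$ and $\cV(g)\le24\,\E\,\cV(g)$. So solving the semidefinite program, sampling $g$ and rounding it achieves these bounds, up to constants, in randomized polynomial time.

\subsubsection{Reduction from $\ell_2^2$ to $\ell_1$}

The following deterministic lemma separates the length of an edge from its stretch.

\begin{lemma}[Stretch Lemma]\label{lem:stretch}
Suppose $\cE_A(f)\le\lambda$ for all $A\in\cF$. Suppose $y:V\to\R$ satisfies $|y(u)-y(v)|\le s(u,v)\,d(u,v)$ for all $u,v$, where $s\ge0$. Then
\[
\cV(y|y|)^2\le32\lambda\sum_vy(v)^2\sum_{e:v\in H_e}w(e)\max_{u\in T_e}s(u,v)^2.
\]
\end{lemma}
\begin{proof}
Fix $A\in\cF$. For any $h\ge0$, the Eulerian condition gives $\sum_{u,v}A(u,v)(h(v)^2-h(u)^2)=0$. Therefore
\[
\sum_{u,v}A(u,v)|h(v)^2-h(u)^2|=2\sum_{u,v}A(u,v)\big(h(v)^2-h(u)^2\big)_+\le4\sum_{u,v}A(u,v)\,h(v)\,|h(u)-h(v)|.
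\]
Apply this to $h=y_+$ and to $h=(-y)_+$. These two functions sum to $|y|$, their squares differ by $g:=y|y|$, and each satisfies $|h(u)-h(v)|\le|y(u)-y(v)|$. Adding the two bounds and using Cauchy--Schwarz,
\begin{align*}
\sum_{u,v}A(u,v)|g(u)-g(v)|&\le4\sum_{u,v}A(u,v)\cdot d(u,v)\cdot s(u,v)|y(v)|\\
&\le4\Big(\sum_{u,v}A(u,v)d(u,v)^2\Big)^{1/2}\Big(\sum_vy(v)^2\sum_uA(u,v)s(u,v)^2\Big)^{1/2}.
\end{align*}
The first sum is $2\cE_A(f)\le2\lambda$. Bound the second using~\eqref{e:capacity}, and maximize over $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:direct}]
Let $y:=x-c$ and $Q:=\norm x_\mu^2$. Each $x(v)$ is a centered Gaussian of variance $\norm{f(v)}^2$, so
\begin{equation}\label{e:moments}
\E Q=1,\qquad\norm{x(v)^2}_{L^2}=\sqrt3\,\norm{f(v)}^2,\qquad\norm Q_{L^2}\le\sqrt3.
\end{equation}

{\bf Denominator:} Zero is a median of $g$, and $\sum_v\mu(v)x(v)=0$. Hence $\dev(g)=\norm y_\mu^2=Q+c^2\ge Q$. The first two claims follow from~\eqref{e:moments} and the Paley--Zygmund inequality.

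{\bf Numerator:} Write $y(u)-y(v)=d(u,v)N_{uv}$, where $N_{uv}$ is the inner product of $\gamma$ with the unit vector in the direction of $f(u)-f(v)$. If $d(u,v)=0$, use any fixed unit vector. Each $N_{uv}$ is a standard Gaussian. By Lemma~\ref{lem:stretch}, for every outcome of $\gamma$,
\[
\cV(g)^2\le32\Lambda_2\sum_vy(v)^2Z_v,\qquad\text{where }Z_v:=\sum_{e:v\in H_e}w(e)\max_{u\in T_e}N_{uv}^2.
\]
By~\eqref{e:gauss} and the triangle inequality, $\norm{Z_v}_{L^2}\le\kappa_t\,\mu(v)$. Since $x$ has mean zero and median $c$,
\[
|c|\le\sum_v\mu(v)|x(v)-c|\le\sum_v\mu(v)|x(v)|\le\sqrt Q.
\]
Thus $y(v)^2\le2x(v)^2+2Q$, and~\eqref{e:moments} gives $\norm{y(v)^2}_{L^2}\le2\sqrt3\,(\norm{f(v)}^2+1)$. By Cauchy--Schwarz,
\[
\E\sum_vy(v)^2Z_v\le2\sqrt3\,\kappa_t\sum_v\mu(v)\big(\norm{f(v)}^2+1\big)=4\sqrt3\,\kappa_t.
\]
So $\E[\cV(g)^2]\le128\sqrt3\,\kappa_t\Lambda_2$, which implies the third claim.
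\end{proof}

\subsubsection{Threshold Rounding}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
The value $\cV(g)$ is the optimum of a feasible and bounded linear program in the matrices $A_e$. Let $r:V\to\R$ be optimal dual multipliers for the Eulerian constraints. By linear programming duality,
\[
\cV(g)=\sum_ew(e)\max_{u\in T_e,\,v\in H_e}\big(|g(u)-g(v)|+r(u)-r(v)\big)_+.
\]
For $p:V\to\R$, the set $\{p>s\}$ cuts $e$ exactly when $\min_{H_e}p\le s<\max_{T_e}p$. Hence, for both $p=r+g$ and $p=r-g$,
\begin{equation}\label{e:coarea}
\int_\R\cut(\{p>s\})\,ds=\sum_ew(e)\max_{u\in T_e,\,v\in H_e}\big(p(u)-p(v)\big)_+\le\cV(g).
\end{equation}
As $2\dev(g)\le\dev(r+g)+\dev(r-g)$, one of the two choices has $\dev(p)\ge\dev(g)$. If $g$ is nonconstant, comparing~\eqref{e:coarea} with~\eqref{e:dev} shows that a nontrivial level set of this $p$ has ratio at most $\cV(g)/\dev(g)$. For constant $g$ there is nothing to prove.
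\end{proof}

\subsection{Fastest Mixing Time}

We use a result of Fill and Chung~\cite{Fil91,Chu05}, in the form given in~\cite[Theorem~1.13]{LTW23}. If $P$ is an irreducible transition matrix with stationary distribution $\pi$, and $A=\Pi P$, then $(I+P)/2$ has mixing time $O\big(\log(1/\pi_{\min})/\lambda_2(\Pi^{-1/2}L_A\Pi^{-1/2})\big)$.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $A$ attain $\lv2(G)$ and put $P:=\Pi^{-1}A$. Theorem~\ref{thm:vertex} gives $\lv2(G)\gtrsim\vec\psi(G)^2/\log\Delta_0>0$. So the support of $A$ is connected, and $P$ is irreducible because $A$ is Eulerian. The chain $(I+P)/2$ is supported on $E$ and has stationary distribution $\pi$. Now apply the quoted bound.
\end{proof}

\subsection{Tight Examples}\label{sec:tight}

Known undirected examples show that Theorems~\ref{thm:vertex}, \ref{thm:edge} and~\ref{thm:improved} are tight.

\begin{example}[Dependence on $k$]
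The bidirected $n$-cycle with unit weights has $\vec\phi\asymp\vec\psi\asymp1/n$. In both problems, putting weight $1/2$ on every cycle edge is feasible, and no feasible weight exceeds $1$. Hence $\led k\asymp\lv k\asymp k^2/n^2$ for $2\le k\le n$. So the square root in Theorem~\ref{thm:edge} and the term $k$ in Theorem~\ref{thm:improved} are necessary.
\end{example}

\begin{example}[Dependence on the Degree]
Kwok, Lau and Tung~\cite{KLT22} construct undirected graphs of arbitrarily large maximum degree $\Delta$ with $\lambda_2^*\asymp\psi^2/\log\Delta$. After bidirecting the edges, $\vec\psi\asymp\psi$ by~\cite[Section~2]{LTW23}, and $\lv2=\lambda_2^*$ by symmetrizing the reweighting. Since $\lv k\ge\lv2$, these graphs satisfy $\vec\psi\gtrsim\sqrt{\log\Delta}\cdot\lv2/(\lv k)^{1/2}$ for every $k\ge2$.
\end{example}

\section{Generalizations of Cheeger Inequalities for Directed Graphs}

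We continue to work with an arbitrary network with $\mu(V)=1$, and we fix $2\le k\le n$.

\subsection{Higher-Order Cheeger Inequality for Directed Graphs}

Extend Definition~\ref{def:layer} to networks by
\[
\Theta(S):=\min_{R\subseteq\overline S}\frac{\cut(R)+\cut(R\cup S)}{\mu(S)},
\]
and let $\Theta_k$ be the minimum of $\max_i\Theta(S_i)$ over $k$ disjoint nonempty sets. Since $\one_S=\one_{R\cup S}-\one_R$, a pair separated by $S$ is separated by $R$ or by $R\cup S$. So Proposition~\ref{prop:easy} gives
\begin{equation}\label{e:layer-easy}
\cE_A(\one_S)\le\Theta(S)\,\mu(S)\qquad\text{for all }A\in\cF.
\end{equation}

This lets us check the two remarks after Definition~\ref{def:layer}. In an Eulerian graph, taking $A=w$ in~\eqref{e:layer-easy} shows that $R=\emptyset$ is optimal. In any network, $\Theta(S)\le\cut(S)/\mu(S)$ and $\Theta(\overline S)\le\cut(S)/\mu(\overline S)$, so $\Theta_2\le\Phi$. Conversely, $\cut(R)+\cut(R\cup S)\ge\Phi\cdot(\dev(\one_R)+\dev(\one_{R\cup S}))\ge\Phi\dev(\one_S)$. Thus $\Theta(S)\ge\Phi$ whenever $\mu(S)\le1/2$, and $\Theta_2=\Phi$.

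Theorem~\ref{thm:higher} follows from the next statement with $t=1$.

\begin{theorem}[Higher-Order Cheeger Inequality for Networks]\label{thm:higher-network}
Every network satisfies $\frac12\Lambda_k\le\Theta_k\lesssim k^2\log k\cdot\sqrt{\Lambda_k\log(kt)}$.
\end{theorem}

It is noted in~\cite{LTW23} that the level sets of $r\pm g$ need not lie in the support of $g$. The difference of two corresponding level sets does.

\begin{lemma}[Rounding Inside the Support]\label{lem:local}
If $g\ge0$ is nonzero, then some nonempty $S\subseteq\supp(g)$ has $\Theta(S)\le\cV(g)/\sum_v\mu(v)g(v)$.
\end{lemma}
\begin{proof}
Take $r$ as in~\eqref{e:coarea}. Put $R_s:=\{r-g>s\}$ and $S_s:=\{r-g\le s<r+g\}\subseteq\supp(g)$. Then $R_s\cup S_s=\{r+g>s\}$, so $\int(\cut(R_s)+\cut(R_s\cup S_s))\,ds\le2\cV(g)$. Also $\int\mu(S_s)\,ds=2\sum_v\mu(v)g(v)$. Hence some $S_s$ has the required property.
\end{proof}

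\begin{proof}[Proof of Theorem~\ref{thm:higher-network}]
The lower bound follows from~\eqref{e:layer-easy} and~\eqref{e:disjoint}. For the upper bound, we follow the scheme of~\cite{LOT12}: partition the embedding, cut off near the boundaries, and group the parts. We partition by random hyperplanes so that Lemma~\ref{lem:stretch} applies.

Take $f$ from Proposition~\ref{prop:sdp}(b), and let $\nu(v):=\mu(v)\norm{f(v)}^2$, so that $\nu(V)=k$. Set
\[
q:=\lceil13\sqrt k\ln(80k^3)\rceil,\qquad L:=40kq,\qquad b:=4\ln(6kqt).
\]
Let $x_1,\dots,x_q$ be independent Gaussian projections of $f$, and write $x_l(u)-x_l(v)=d(u,v)N^l_{uv}$ as before. Partition $\{v:f(v)\ne0\}$ into \emph{cells} according to the signs of $x_1,\dots,x_q$. We describe three events, each of probability at least $9/10$ by Markov's inequality.

{\bf Cells are light:} Call $u,v$ \emph{close} if the angle between $f(u)$ and $f(v)$ is at most $\epsilon:=1/(4\sqrt k)$. Since $\sum_v\mu(v)f(v)f(v)^T\preceq I$, the vertices close to a given $u$ have $\nu$-mass at most $1/\cos^2\epsilon\le1+1/(8k)$. Any other pair is separated by each sign with probability at least $1/(13\sqrt k)$, so it shares a cell with probability at most $1/(80k^3)$. The first event is that the sum of $\nu(u)\nu(v)$ over ordered non-close pairs sharing a cell is at most $1/(8k)$. On this event, each cell $C$ satisfies $\nu(C)^2\le(1+\frac1{8k})\nu(C)+\frac1{8k}$, and hence $\nu(C)\le1+\frac1{4k}$.

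{\bf The cutoff loses little:} Let $h(v):=\min\{\norm{f(v)},\,L\min_l|x_l(v)|\}$. Then $\Pr[h(v)<\norm{f(v)}]\le q/L$, so the nonnegative variable $k-\norm h_\mu^2$ has mean at most $1/40$. The second event is that $\norm h_\mu^2\ge k-1/4$.

{\bf Large stretches are rare:} Let
\[
Y_v:=\sum_{e:v\in H_e}w(e)\sum_{u\in T_e}\sum_{l=1}^q\big((N^l_{uv})^2-b\big)_+.
\]
A standard Gaussian satisfies $\E(N^2-b)_+\le4e^{-b/4}\,\E e^{N^2/4}=4\sqrt2\,e^{-b/4}\le1/(kqt)$. So $\E Y_v\le\mu(v)/k$. The third event is that $\sum_v\norm{f(v)}^2Y_v\le10$.

{\bf Conclusion:} Fix an outcome in all three events. Give each cell $C$ the weight $\norm{h\one_C}_\mu^2\le1+\frac1{4k}$. Let each cell of weight at least $1/2$ be a group. Combine the other cells greedily into groups of weight in $[1/2,1)$, leaving weight less than $1/2$ unused. This produces at least $k$ groups $W_1,\dots,W_k$, because $(k-1)(1+\frac1{4k})+\frac12<k-\frac14$. Put $h_i:=h\one_{W_i}$, so that $\norm{h_i}_\mu^2\ge1/2$.

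We claim that $|h_i(u)-h_i(v)|\le s(u,v)d(u,v)$ with $s(u,v):=L\max\{1,\max_l|N^l_{uv}|\}$. For $u,v\in W_i$, this follows from the definition of $h$ as a minimum. If $v\in W_i$ and $u\notin W_i$, then $x_l(u)x_l(v)\le0$ for some $l$, and so $h(v)\le L|x_l(v)|\le L|x_l(u)-x_l(v)|$. This proves the claim.

Now $s(u,v)^2\le L^2\big(b+\sum_l((N^l_{uv})^2-b)_+\big)$, so Lemma~\ref{lem:stretch} gives
\[
\cV(h_i^2)^2\le32k\Lambda_kL^2\sum_vh_i(v)^2\big(b\mu(v)+Y_v\big)\le32k\Lambda_kL^2(b+20)\norm{h_i}_\mu^2.
\]
By Lemma~\ref{lem:local}, each $W_i$ contains a nonempty set $S_i$ with $\Theta(S_i)\le8L\sqrt{k\Lambda_k(b+20)}$. Since $L\lesssim k^{3/2}\log k$ and $b\lesssim\log(kt)$, the theorem follows.
\end{proof}

\begin{example}[A Polynomial Loss Is Necessary]\label{ex:bottleneck}
Let $k\ge3$. Take vertices $a,z,v_1,\dots,v_{2k}$, with unit weight edges $av_i$, $v_iz$ and $za$. Any feasible reweighting sends total flow at most $1$ through the $v_i$, so $k$ of them carry at most $1/k$ each. By~\eqref{e:disjoint}, $\led k\le1/k$. Among any $k$ disjoint nonempty sets, some set $S$ avoids $a$ and $z$ and has at most $2k/(k-2)\le6$ vertices. Applying~\eqref{e:layer-easy} to a directed triangle through $S$ gives $\vec\theta(S)\ge1/12$. Hence $\vec\theta_k\ge\frac1{12}(k\led k)^{1/2}$.
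\end{example}

\subsection{Improved Cheeger Inequality for Directed Graphs}

The main point is that a gap between $\Lambda_2$ and $\Lambda_k$ removes all dependence on $t$.

\begin{theorem}[Improved Cheeger Inequality for Networks]\label{thm:gap}
If $\Lambda_k>0$ and $\Lambda_k\ge2\Lambda_2$, then $\Phi\lesssim k\Lambda_2/\sqrt{\Lambda_k}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:improved}]
If $\Lambda_k\ge2\Lambda_2$, use Theorem~\ref{thm:gap}. Otherwise $\sqrt{\Lambda_2}\le\sqrt2\,\Lambda_2/\sqrt{\Lambda_k}$, and Theorems~\ref{thm:vertex} and~\ref{thm:edge} give the result.
\end{proof}

For the rest of this section, assume $\Lambda_k>0$. Fix $f$ from Proposition~\ref{prop:sdp}(a) and $B\in\cF$ with $\lambda_k(\cL_B)=\Lambda_k$. Call $h:V\to\R$ \emph{Lipschitz} if $|h(u)-h(v)|\le d(u,v)$ for all $u,v$. Call $h_1,\dots,h_M$ a \emph{bump family} if these functions are nonzero, nonnegative, Lipschitz and disjointly supported, and $\mu(\supp h_i)\le1/2$ for each $i$.

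\begin{lemma}[Low-Rank Approximation]\label{lem:rank}
For every $F:V\to\R^n$, there is an orthogonal projection $P$ of rank less than $k$ with $\sum_v\mu(v)\norm{F(v)-PF(v)}^2\le\cE_B(F)/\Lambda_k$.
\end{lemma}
\begin{proof}
Write $F(v)=\sum_i\varphi_i(v)a_i$, where $a_i\in\R^n$ and the $\varphi_i$ are $\mu$-orthonormal eigenfunctions of $\cE_B$ in increasing order of eigenvalue. Let $P$ project onto the span of $a_1,\dots,a_{k-1}$. The error is at most $\sum_{i\ge k}\norm{a_i}^2$, while $\cE_B(F)=\sum_i\lambda_i(\cL_B)\norm{a_i}^2$.
\end{proof}

\begin{proposition}[Constructing Bumps]\label{prop:bumps}
If $\Lambda_k\ge16000\,k\Lambda_2$, then there is a bump family with $M\le2048k$ and $\sum_i\norm{h_i}_\mu\ge1/200$.
\end{proposition}

\begin{proposition}[Rounding Bumps]\label{prop:steps}
If $\Lambda_2>0$, then every bump family with $M\le2048k$ satisfies $\Phi\cdot(\sum_i\norm{h_i}_\mu)^2\lesssim k\Lambda_2/\sqrt{\Lambda_k}$.
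\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Lemma~\ref{lem:rank} with $F=f$ gives $\sum_v\mu(v)\norm{Pf(v)}^2\ge1/2$. So for some unit vector $z$, the function $x:=\langle f,z\rangle$ has $\norm x_\mu^2\ge1/(2k)$. This function is Lipschitz and has mean zero. Subtract a median to obtain $y$, so that $\dev(y|y|)=\norm y_\mu^2\ge1/(2k)$. Proposition~\ref{prop:threshold} and Lemma~\ref{lem:stretch} with $s\equiv1$ give $\Phi\norm y_\mu^2\le\sqrt{32\Lambda_2}\,\norm y_\mu$. Hence
\[
\Phi\le8\sqrt{k\Lambda_2}.
\]
This proves the theorem if $\Lambda_2=0$ or $\Lambda_k\le16000\,k\Lambda_2$. In the remaining case, combine Propositions~\ref{prop:bumps} and~\ref{prop:steps}.
\end{proof}

\subsubsection{Constructing Bumps}

\begin{proof}[Proof of Proposition~\ref{prop:bumps}]
Let $\Ball(u,\rho):=\{v:d(u,v)\le\rho\}$. For $j\ge0$, put $\rho_j:=4^{-j}/2$ and $m_j:=64^{-j}/2$. Say that $u$ is \emph{heavy at scale $j$} if $\mu(\Ball(u,\rho_j))\ge m_j$. Let $J$ be the least integer with $64^J\ge16k$, so that $64^J<1024k$. With $\beta:=2000k$, we have
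\[
m_J\le\frac1{32k}\qquad\text{and}\qquad\beta\rho_J^2\ge\frac{500k}{(1024k)^{2/3}}\ge4k^{1/3}\ge\ln(32k).
\]

{\bf Most vertices are heavy at scale $J$:} The Gaussian kernel $K(u,v):=e^{-\beta d(u,v)^2}$ is positive semidefinite, so it is the Gram matrix of unit vectors $F(v)\in\R^n$. As $\norm{F(u)-F(v)}^2\le2\beta d(u,v)^2$, we get $\cE_B(F)\le2\beta\Lambda_2\le\Lambda_k/4$. Let $P$ be the projection that Lemma~\ref{lem:rank} gives for $F$.

Let $U$ be the set of vertices that are not heavy at scale $J$. For $u\in U$,
\[
\sum_vK(u,v)\mu(v)\le m_J+e^{-\beta\rho_J^2}\le\frac1{16k}.
\]
So the nonnegative matrix $(K(u,v)\mu(v))_{u,v\in U}$ has spectral radius at most $1/(16k)$. Its nonzero eigenvalues are those of $\sum_{u\in U}\mu(u)F(u)F(u)^T$. Since $P$ has rank less than $k$,
\[
\mu(U)=\sum_{u\in U}\mu(u)\big(\norm{PF(u)}^2+\norm{F(u)-PF(u)}^2\big)\le\frac1{16}+\frac14<\frac12.
\]

{\bf Case 1: some $u$ is heavy at scale $0$.} Take the single bump $h_1:=(d(u,\cdot)-\frac12)_+$. Its support has mass at most $1/2$. Since $\norm{d(u,\cdot)}_\mu^2=1+\norm{f(u)}^2\ge1$, we have $\norm{h_1}_\mu\ge1/2$.

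{\bf Case 2: no vertex is heavy at scale $0$.} Let $U_j$ be the set of vertices whose first heavy scale is $j$. Then $\sum_{j=1}^J\mu(U_j)>1/2$, so $\mu(U_j)\ge2^{-j-1}$ for some $1\le j\le J$. Choose a maximal set $u_1,\dots,u_M\in U_j$ with pairwise distances greater than $\rho_{j-1}=4\rho_j$.

The balls $\Ball(u_i,\rho_{j-1})$ cover $U_j$, and each has mass less than $m_{j-1}=64m_j$. The balls $\Ball(u_i,\rho_j)$ are disjoint, and each has mass at least $m_j$. Therefore
\[
\frac{2^{-j-1}}{64m_j}\le M\le\frac1{m_j}\le2048k.
\]
Let $h_i:=(2\rho_j-d(u_i,\cdot))_+$. These functions are Lipschitz and disjointly supported, and each support has mass less than $m_{j-1}\le1/2$. Also $\norm{h_i}_\mu\ge\rho_j\sqrt{m_j}$. As $\rho_j/\sqrt{m_j}=2^j/\sqrt2$,
\[
\sum_i\norm{h_i}_\mu\ge\frac{2^{-j-1}}{64}\cdot\frac{\rho_j}{\sqrt{m_j}}=\frac1{128\sqrt2}\ge\frac1{200}.\qedhere
\]
\end{proof}

\subsubsection{Rounding Bumps}

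We apply the step approximation of~\cite{KLLOT13} to all the bumps at once.

\begin{proof}[Proof of Proposition~\ref{prop:steps}]
Let $\sigma:=8\Lambda_2/(k\Lambda_k)$. For $0\le a\le b$, the \emph{tent} of $h_i$ on $[a,b]$ is the Lipschitz function $(\min\{h_i-a,\,b-h_i\})_+$. Its norm is continuous in $b$ and vanishes at $b=a$.

{\bf Thresholds:} For each $i$, cut $[0,\max h_i]$ into intervals from left to right. If the tent on the whole remaining interval has squared norm at most $\sigma$, make this the last interval. Otherwise, choose the next interval so that its tent has squared norm exactly $\sigma$, and call that tent \emph{full}.

All the tents, over all $i$, are disjointly supported. So the process ends, and the energies $\cE_B$ of the tents sum to at most $2\cE_B(f)\le2\Lambda_2$. If there were $2k$ full tents, then $k$ of them would have energy at most $2\Lambda_2/k$ each. Then~\eqref{e:disjoint} would give $\Lambda_k\le4\Lambda_2/(k\sigma)=\Lambda_k/2$, a contradiction. Writing $n_i$ for the number of intervals of $h_i$, we conclude that
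\[
\sum_in_i\le2k+M\lesssim k.
\]
Let $\delta_i(s)$ be the distance from $s$ to the nearest endpoint of an interval of $h_i$. The function $\xi:=\sum_i\delta_i\circ h_i$ is the sum of all the tents, so $\norm\xi_\mu^2\le\sigma\sum_in_i\lesssim\Lambda_2/\Lambda_k$. Define
\[
g_i(v):=\int_0^{h_i(v)}\delta_i(s)\,ds.
\]

{\bf Denominator:} The endpoints divide $[0,h_i(v)]$ into at most $n_i$ pieces, and a piece of length $\ell$ contributes at least $\ell^2/4$ to the integral. Hence $g_i\ge h_i^2/(4n_i)$. By Cauchy--Schwarz,
\begin{equation}\label{e:mass}
\sum_i\sum_v\mu(v)g_i(v)\ge\sum_i\frac{\norm{h_i}_\mu^2}{4n_i}\ge\frac{(\sum_i\norm{h_i}_\mu)^2}{4\sum_in_i}.
\end{equation}
Start with each index in its own class, and merge two classes whenever their supports have combined mass at most $1/2$. At most three classes remain, since four would have total mass greater than $1$. Some class $I$ accounts for at least a third of the left side of~\eqref{e:mass}. The function $g:=\sum_{i\in I}g_i$ has zero as a median, so $\dev(g)\gtrsim(\sum_i\norm{h_i}_\mu)^2/k$.

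{\bf Numerator:} As $\delta_i$ is $1$-Lipschitz on $\R$,
\[
|g_i(u)-g_i(v)|\le|h_i(u)-h_i(v)|\cdot\big(\delta_i(h_i(v))+|h_i(u)-h_i(v)|\big).
\]
At most two indices contribute for a given pair $u,v$. So $|g(u)-g(v)|\le d(u,v)\xi(v)+2d(u,v)^2$. By Cauchy--Schwarz, \eqref{e:capacity} and $\Lambda_k\le2$,
\[
\cV(g)\le\sqrt{2\Lambda_2}\,\norm\xi_\mu+4\Lambda_2\lesssim\Lambda_2/\sqrt{\Lambda_k}.
\]
Proposition~\ref{prop:threshold} completes the proof.
\end{proof}

\section{Cheeger-Type Inequalities for Hypergraphs}\label{sec:hyper}

A directed hypergraph in which each vertex is weighted by its degree is a network. So~\eqref{e:network} and Theorems~\ref{thm:higher-network} and~\ref{thm:gap} apply to it, with no dependence on the sizes of the heads.

Now let $H=(V,E,w)$ be an undirected hypergraph with positive degrees $d_w(v):=\sum_{e\ni v}w(e)$, and let $D:=\diag(d_w)$. Its conductance $\phi(H)$ is the minimum, over all nontrivial cuts, of the weight of the hyperedges meeting both sides divided by the smaller volume. A \emph{clique reweighting} is the adjacency matrix $A'$ of an undirected graph obtained by distributing weight at most $w(e)$ over the pairs inside each $e$. Following~\cite{LTW23}, $\gamma_k^*(H)$ is the maximum of $\lambda_k(D^{-1/2}L_{A'}D^{-1/2})$ over clique reweightings.

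\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Take the network with $\mu=d_w$ and $T_e=H_e=e$. Then $\Phi=\phi(H)$ and $t\le r$. If $A\in\cF$, the off-diagonal part of $A+A^T$ is a clique reweighting with Laplacian $2L_A$. If $A'$ is a clique reweighting, then $A'/2\in\cF$. Hence $\gamma_k^*(H)=2\Lambda_k$ for every $k$. Use Theorem~\ref{thm:gap} if $\Lambda_k\ge2\Lambda_2$, and~\eqref{e:network} otherwise.
\end{proof}

\section{Concluding Remarks}

For two-way partitioning, the Cheeger inequalities for directed graphs now match those for undirected graphs up to constants, and the asymmetric ratio plays no role.

Some questions remain. The best factor in Theorem~\ref{thm:higher} lies between $\sqrt k$ and $k^2(\log k)^{3/2}$. We have not tried to optimize the constant $20$ in Theorem~\ref{thm:edge}; for Eulerian graphs, \eqref{e:Cheeger} gives the constant $1$. It would also be useful to combine our rounding with the flow-based method of~\cite{LTW24}, so as to obtain the new guarantee in almost linear time.

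\end{document}
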